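\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\del}{\partial}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp Stabilization Bounds for Trisections]{Sharp Stabilization Bounds for Trisections of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koenig proved that two nontrivial trisections of a closed, orientable 3-manifold have a common stabilization. We give a sharp bound for the least genus $t$ of such a stabilization, in terms of the stable genus $s$ of the Heegaard splittings built from the two trisections. For trisections of the same type with $s\ge2$ we show that $s/2\le t\le 3s/2$, and that $t=\lfloor 3s/2\rfloor$ occurs in $S^3$ for every such $s$. Together with a theorem of Johnson, our construction shows that any two nontrivial trisections of genus at most $h$ have a common stabilization of genus less than $8h$.
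\end{abstract}

\maketitle

\section{Introduction}

A trisection cuts a 3-manifold into three handlebodies that meet pairwise in connected surfaces. Koenig \cite{Koenig} defined a stabilization for these decompositions and proved the analogue of the Reidemeister--Singer theorem: any two nontrivial trisections of a closed, orientable 3-manifold have a common stabilization. Sakata, Mishina, Ogawa, Ishihara, Koda, Ozawa and Shimokawa \cite{Sakata}, and Ogawa \cite{Ogawa}, extended this to decompositions with more handlebodies, using additional moves. None of these papers estimates the size of the common stabilization. For Heegaard splittings that problem is well studied. There are upper bounds by Rubinstein and Scharlemann \cite{RS} and by Johnson \cite{Johnson}, and lower bounds by Hass, Thompson and Thurston \cite{HTT}, among others.

In this paper we measure how much harder trisections are to make equivalent than Heegaard splittings. Unlike a Heegaard stabilization, a stabilization of a trisection depends on a choice of arc. This turns out to have a definite cost, even in $S^3$, where Heegaard splittings of each genus are unique.

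We first recall the definitions from \cite{Koenig}. Throughout, $M$ is a closed, connected, orientable 3-manifold, and $i,j,k$ denote the indices $1,2,3$ in some order.

\begin{defn}
A \emph{trisection} $T=(H_1,H_2,H_3)$ of \emph{type} $(h_1,h_2,h_3)$ is a decomposition of $M$ into handlebodies $H_i$ of genus $h_i$, such that each $S_{ij}=H_i\cap H_j$ is a compact connected surface bounded by the link $B=H_1\cap H_2\cap H_3$. It is \emph{balanced} if the $h_i$ are equal, and \emph{trivial} if they are all zero. We call $\max h_i$ its \emph{genus}.
\end{defn}

\begin{defn}
An \emph{$i$-stabilization} adds to $H_i$ a regular neighborhood of a properly embedded nonseparating arc of $S_{jk}$, and removes that neighborhood from $H_j$ and $H_k$. It raises $h_i$ by one and fixes $h_j$ and $h_k$. A \emph{stabilization of $T$} is a trisection obtained from $T$ by a possibly empty sequence of such moves and an isotopy.
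\end{defn}

Isotopies of trisections and of Heegaard splittings are required to respect the order of the handlebodies.

\begin{defn}
Perform 1-stabilizations of $T$ along arcs that cut $S_{23}$ into a disk. Afterwards $V=H_1$ and $W=H_2\cup H_3$ form a Heegaard splitting $\Sigma(T)$ of genus $h_2+h_3$, which up to isotopy does not depend on the arcs \cite[Section 4]{Koenig}. For nontrivial trisections $T$ and $T^*$ of $M$, let $s(T,T^*)$ be the least genus of a common stabilization of $\Sigma(T)$ and $\Sigma(T^*)$. Let $t(T,T^*)$ be the least genus of a common stabilization of $T$ and $T^*$.
\end{defn}

Every trisection has a balanced stabilization of the same genus \cite[Section 3]{Koenig}, so $t(T,T^*)$ is realized by a balanced trisection. Our main result is the following.

\begin{thm}\label{main}
\ 
\begin{enumerate}
\item[(a)] Let $T$ and $T^*$ be nontrivial trisections of $M$, of types $(h_1,h_2,h_3)$ and $(h_1^*,h_2^*,h_3^*)$. Put $s=s(T,T^*)$, $p=\max(h_3,1)$ and $p^*=\max(h_3^*,1)$. Then $T$ and $T^*$ have a common stabilization of type $(s+p,\,s+p^*,\,p+p^*)$, and
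\[
s/2\le t(T,T^*)\le s+\max(p,p^*).
\]
\item[(b)] For all integers $p\ge1$ and $s\ge 2p$, there are trisections $T$ and $T^*$ of $S^3$, both of type $(s,s-p,p)$, with $s(T,T^*)=s$ and $t(T,T^*)=s+p$.
\end{enumerate}
\end{thm}

Examples as in (b) also exist in every $M$, for infinitely many $s$ and all $1\le p\le s/2$. The theorem has two consequences.

\begin{corr}\label{threehalves}
If $T$ and $T^*$ have the same type and $s=s(T,T^*)\ge2$, then
\[
s/2\le t(T,T^*)\le \lfloor 3s/2\rfloor .
\]
The upper bound is attained for every $s\ge2$, and the lower bound for every even $s\ge 2$.
\end{corr}

\begin{corr}\label{linear}
Two nontrivial trisections of $M$ of genus at most $h$ have a common stabilization of genus at most $8h-1$. If $M=S^3$, genus $3h$ suffices. For each $h\ge2$ there are balanced genus $h$ trisections of $S^3$ with no common stabilization of genus less than $2h$.
\end{corr}

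The bound $8h-1$ uses the main theorem of Johnson's preprint \cite{Johnson}, and nothing else here depends on that preprint. Corollary \ref{linear} gives the right order of growth in $h$. We do not determine the best constant in terms of $h$ alone.

Section 2 describes the examples and moves that we need, and Section 3 compares a trisection with its Heegaard splitting. Part (a) of Theorem \ref{main} is proved in Section 4. Section 5 contains the hyperbolic geometry behind the lower bounds, and Section 6 proves part (b) and the corollaries.

\section{Examples}

We write $b_1$ for the first Betti number. Since $\del H_i=S_{ij}\cup S_{ik}$, a count of Euler characteristics gives
\begin{equation}\label{betti}
b_1(S_{ij})+b_1(S_{ik})=2h_i .
\end{equation}
In the first two examples, $(V,W)$ is a genus $g$ Heegaard splitting with surface $\Sigma$.

\begin{ex}\label{diskex}
Cut $W$ along a disk into handlebodies $H_2$ and $H_3$ of genera $g-p$ and $p$, and let $H_1=V$. This trisection, taken from \cite[Section 2]{Koenig}, has type $(g,g-p,p)$. It satisfies $\Sigma(T)=(V,W)$, $b_1(S_{12})=2(g-p)$ and $b_1(S_{13})=2p$.
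\end{ex}

\begin{ex}\label{productex}
Let $P\subset\Sigma$ be a compact connected subsurface with nonempty connected complement. Let $H_3$ be a thickening $P\times I$ of $P$, and let $H_1$ and $H_2$ be what remains of $V$ and $W$. This is a trisection $T(\Sigma,P)$ of type $(g,g,b_1(P))$. Up to isotopy it does not matter to which side of $\Sigma$ we thicken $P$. In particular we may take $H_1=V$.

Write $P$ as a disk $\Delta$ with $b_1(P)$ bands attached. The union of the cores of the bands does not separate $\Sigma-\Delta$, and $T(\Sigma,P)$ is obtained from $T(\Sigma,\Delta)$ by 3-stabilizations along these cores.
\end{ex}

\begin{ex}\label{liftex}
Perform a $j$-stabilization along an arc $\alpha\subset S_{ik}$. The new handle of $H_j$ meets $H_k$ in a band of $S_{jk}$. The cocore of this band is nonseparating in $S_{jk}$, so we may perform an $i$-stabilization along it. The middle of the handle is then surrounded by $H_i$, and the two halves of the band can be retracted by an isotopy. We call this second move \emph{lifting the handle into $H_i$}.

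The combined effect of the two moves is to push $\alpha$ into $H_i$, with its ends on $S_{ij}$, and to transfer a neighborhood of the pushed arc from $H_i$ to $H_j$. The handlebody $H_k$ and the surfaces $S_{ik}$ and $S_{jk}$ are back in their original positions.
\end{ex}

\begin{ex}\label{fakeex}
Call a disk in $H_2$ a \emph{product disk} if its boundary consists of an arc in $S_{12}$ and a nonseparating arc $\alpha$ in $S_{23}$. Given such a disk, perform a 1-stabilization along $\alpha$ and lift the new handle into $H_2$. The disk shows that the pushed arc is parallel into $S_{12}$. So we have performed an ordinary Heegaard stabilization between $H_1$ and $H_2$, in a small ball centered on $S_{12}$. The ball can be moved off the disk, so the operation can be repeated. This is Koenig's \emph{fake Heegaard stabilization} \cite[Section 5]{Koenig}.
\end{ex}

\section{Trisections and Heegaard Splittings}

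We first record the easy inequality in Theorem \ref{main}.

\begin{prop}\label{easy}
If $T'$ is a stabilization of $T$, then $\Sigma(T')$ is a stabilization of $\Sigma(T)$. Hence $s(T,T^*)\le 2\,t(T,T^*)$.
\end{prop}

\begin{proof}
It suffices to treat a single move, along an arc $\alpha$. For a 1-stabilization, take $\alpha$ as the first of the arcs that cut $S_{23}$ into a disk. Then $\Sigma(T')=\Sigma(T)$.

For a 2- or 3-stabilization, choose cutting arcs for $S_{23}$ that miss $\del\alpha$. The move adds a band to $S_{23}$, and the same arcs together with the cocore of this band cut the new surface into a disk. Stabilizing along the cocore lifts the new handle into $H_1$. So $\Sigma(T')$ is obtained from $\Sigma(T)=(V,W)$ by pushing the arc $\alpha\subset\del V$ into $V$ and adding its neighborhood to $W$. This is a Heegaard stabilization.

Finally, the genus of $\Sigma(T')$ is at most twice the genus of $T'$.
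\end{proof}

In the other direction, every trisection can be stabilized to one of those in Example \ref{productex}, with almost no change in $h_3$.

\begin{prop}\label{toproduct}
Let $T$ be nontrivial, and let $\Sigma'$ be any stabilization of $\Sigma(T)$. Then $T$ has a stabilization of the form $T(\Sigma',P)$ with $b_1(P)=\max(h_3,1)$.
\end{prop}

\begin{proof}
We first treat $\Sigma'=\Sigma(T)=(V,W)$, and arrange in addition that $H_2$ contains a product disk. After 1-stabilizations we may assume that $S_{23}$ is a disk, so that $H_1=V$ and $H_2\cup H_3=W$.

Suppose $h_3\ge1$. Identify $H_3$ with $P\times[0,1]$, where $P$ is a disk $\Delta$ with $h_3$ bands, in such a way that $S_{23}=\Delta\times\{1\}$. The cores of the bands of $P\times\{1\}$ are arcs in $S_{13}$ whose union is nonseparating. Perform 2-stabilizations along them, taking the neighborhoods inside $H_3$. Now $H_1=V$, and $H_3$ is a collar in $W$ of the surface $S_{13}\cong P$. This is $T(\Sigma(T),P)$. The cocore of the last handle added to $H_2$ is a product disk.

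Suppose $h_3=0$. By \eqref{betti}, $S_{13}$ is also a disk, so $T=T(\Sigma(T),\Delta)$. The genus of $W$ is positive because $T$ is nontrivial. One 3-stabilization enlarges $\Delta$ to an annulus $P$ whose core meets a meridian disk of $W$ once. That disk gives a product disk.

In both cases, fake Heegaard stabilizations now stabilize the Heegaard surface away from $P$, as many times as we like. Heegaard stabilization is unique up to isotopy, so we reach $\Sigma'$.
\end{proof}

\section{The Stabilization Theorem}

The proof of Theorem \ref{main}(a) has three steps.
\begin{enumerate}
\item Place $H_3$ and $H_3^*$ on the same Heegaard surface.
\item Define a trisection $U$ that has the handles of $H_3$ on one side of that surface and the handles of $H_3^*$ on the other.
\item Reach $U$ from both trisections.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(a)]\ 

\smallskip
\noindent\textit{Step 1.}\ \ 
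Let $(V,W)$ be a genus $s$ common stabilization of $\Sigma(T)$ and $\Sigma(T^*)$, with surface $\Sigma$. By Proposition \ref{toproduct} we may replace $T$ and $T^*$ by $T(\Sigma,P)$ and $T(\Sigma,P^*)$, where $b_1(P)=p$ and $b_1(P^*)=p^*$. After an isotopy of $P^*$, both subsurfaces are obtained by attaching bands to the same disk $\Delta$. Let $\alpha$ be the union of the cores of the bands of $P$, and define $\alpha^*$ in the same way. The two systems of arcs may cross each other arbitrarily often.

\smallskip
\noindent\textit{Step 2.}\ \ 
Choose a bicollar $\Sigma\times[-2,2]$ whose negative side lies in $V$. Let $N$ be a thin regular neighborhood of
\[
(\Delta\times[-1,1])\ \cup\ (\alpha\times\{-1\})\ \cup\ (\alpha^*\times\{1\}),
\]
and put $U=(\overline{V-N},\ \overline{W-N},\ N)$.

\smallskip
\noindent\textit{Step 3.}\ \ 
The trisection $T(\Sigma,P)$ comes from $T(\Sigma,\Delta)$ by 3-stabilizations along $\alpha$. Lift these $p$ handles into $H_1$. They now run along $\alpha\times\{-1\}$, and $S_{12}$ is once again all of $\overline{\Sigma-\Delta}$. We can therefore perform $p^*$ 3-stabilizations along $\alpha^*$, and lift the new handles into $H_2$. The result is $U$, which is thus a trisection of type $(s+p,s+p^*,p+p^*)$.

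Starting from $T(\Sigma,P^*)$, first lift the handles along $\alpha^*$ into $H_2$. Then stabilize along $\alpha$, and lift the new handles into $H_1$. The result is again $U$.

By \eqref{betti} we have $h_1\le h_2+h_3$, so a nontrivial trisection has $h_2+h_3\ge1$. Hence $p,p^*\le s$, and $U$ has genus $s+\max(p,p^*)$. The lower bound is Proposition \ref{easy}.
\end{proof}

The extra genus is needed only because all stabilizations must come before all destabilizations. If the two may be mixed, we can pass from $T(\Sigma,P)$ to $T(\Sigma,P^*)$ through $T(\Sigma,\Delta)$. For balanced trisections this gives the following count.

\begin{prop}
Let $T$ and $T^*$ be balanced of genus $h\ge1$, and let $s=s(T,T^*)$. Then they are related by at most $4s-2h$ stabilizations and destabilizations, through trisections of genus at most $s$. For every $h$ there is a pair with $s=2h$ that requires all $6h$ moves.
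\end{prop}

\begin{proof}
It takes $2(s-h)$ moves to reach $T(\Sigma,P)$, which has type $(s,s,h)$, and $h$ more to reach $T(\Sigma,\Delta)$. The same holds for $T^*$.

Now let $M$ be the connected sum of $2h$ copies of $S^1\times S^2$. It has a balanced genus $h$ trisection $T$, as does any connected sum of two manifolds of Heegaard genus $h$ \cite[Section 2]{Koenig}. Let $A_i$ be the subspace of $H_1(M;\Q)=\Q^{2h}$ carried by $H_i$. Any two of these subspaces span, so each has dimension $h$.

The genus $2h$ splitting $\Sigma(T)$ is the double of a handlebody \cite{Haken}. Doubling homeomorphisms of that handlebody, we realize every matrix of $GL(2h,\mathbb Z)$ by a homeomorphism $f$ of $M$ preserving $\Sigma(T)$. Choose $f$ with $f_*A_i\cap A_i=0$ for $i=1,2,3$, and put $T^*=f(T)$. Then $s=2h$.

A move changes at most one $A_i$, by adding or removing one dimension. This changes $2\dim(A_i+A_i^*)-\dim A_i-\dim A_i^*$ by at most one, where $A_i^*$ is the subspace carried by $H_i^*$. That quantity must go from $2h$ to $0$, so $2h$ moves are needed for each $i$.
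\end{proof}

\section{Subgroups That Avoid a Lamination}

Our lower bounds come from twisting a trisection by a high power of a pseudo-Anosov map that extends over $W$. We will see that meridians of the twisted handlebody follow a lamination for a long time, while elements of certain subgroups cannot do so. The following condition is a form of Kobayashi's \emph{full type} condition \cite{Kobayashi}.

\begin{defn}
A Heegaard splitting $(V,W)$ of genus $g\ge2$ is \emph{full} if its surface $\Sigma$ contains a pants decomposition $\mu$ whose curves bound disks in $V$, and a union $a$ of disjoint curves bounding disks in $W$, with the following property. In each pair of pants, $a$ consists of arcs joining distinct boundary circles, and every two of the three circles are joined by an arc.
\end{defn}

\begin{ex}\label{fullex}
The 3-sphere has a full splitting of every genus $g\ge2$. Let $V$ be a regular neighborhood of a connected trivalent graph in $S^2\subset S^3$ with $b_1=g$. Take for $\mu$ the meridians of the edges, and put $a=\del V\cap S^2$.

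Every $M$ has full splittings of arbitrarily large genus. Let $W$ be a neighborhood of the 1-skeleton of a triangulation, with $a$ the meridians of its edges. Then $V$ is a neighborhood of the dual graph. The meridians of the dual edges cut $\Sigma$ into four-holed spheres, in which $a$ joins every two boundary circles by one arc. Complete $\mu$ by adding, in each four-holed sphere, a curve that encloses two boundary circles and the arc between them.
\end{ex}

Fix a full splitting $(V,W)$ and a hyperbolic metric on $\Sigma$. The \emph{seams} of a geodesic pair of pants are the three shortest arcs joining distinct boundary circles. We use the standard facts about pseudo-Anosov maps found in \cite{CB,FLP}.

\begin{lem}\label{seams}
There is a homeomorphism $\phi$ of $W$, pseudo-Anosov on $\Sigma$, such that the lengths of all seams of the geodesic pants decomposition $\mu_n$ isotopic to $\phi^{-n}(\mu)$ tend to zero as $n\to\infty$.
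\end{lem}

\begin{proof}
The curves $a$ and $\mu$ form no bigons. So the geometric intersection numbers $x_1,x_2,x_3$ of $a$ with the boundary circles of each pair of pants satisfy the strict triangle inequalities. This is an open condition on projective measured laminations.

Some pseudo-Anosov map of $\Sigma$ extends over $W$ \cite{FL}. Let $\nu$ be its attracting measured lamination. Let $\tau_N$ twist $\lfloor N/i(\nu,c)\rfloor$ times along each component $c$ of $a$. Then $\tau_N$ extends over $W$, and $\tau_N(\nu)/N\to a$. Conjugating by $\tau_N$ for large $N$ gives a map $\phi$ whose attracting lamination satisfies the strict triangle inequalities.

Fix a simple closed geodesic $\beta$. The curves $\phi^n(\beta)$ converge projectively to that lamination, and their intersection numbers with $\mu$ grow without bound. In each pair of pants of $\mu$, the number $(x_i+x_j-x_k)/2$ of arcs of $\phi^n(\beta)$ joining two given circles therefore tends to infinity. The same then holds for $\beta$ and $\mu_n$. As $\beta$ has fixed length, the shortest of these arcs has length tending to zero, and the seam is no longer.
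\end{proof}

Fix this $\phi$, and let $\lambda$ be the geodesic lamination underlying its repelling fixed point. The complementary regions of $\lambda$ are ideal polygons, and every Hausdorff limit of a subsequence of the $\mu_n$ is a geodesic lamination containing $\lambda$.

Let $Y$ be obtained from $\Sigma$ by attaching $g$ circles of length 2 at a point $o$. Put $G=\pi_1(\Sigma,o)$ and $\Gamma=\pi_1(Y,o)=G*F_g$. The universal cover $\widetilde Y$ is a $\mathrm{CAT}(-1)$ space, made of hyperbolic \emph{planes} joined by segments in the pattern of a tree. A \emph{leaf} will mean a lift to $\widetilde Y$ of a leaf of $\lambda$. All constants below may depend on $Y$ and $\phi$.

\begin{defn}
For a geodesic segment $\sigma\subset\widetilde Y$, let $|\sigma|$ be the supremum of the lengths of those subsegments that stay within distance 1 of a single leaf, or zero if there are none. For a path $c$ in $Y$, put $|c|=|\sigma|$, where $\sigma$ joins the endpoints of a lift of $c$. This depends only on the homotopy class of $c$ relative to its endpoints, so it is defined on $\Gamma$.

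A subgroup of $\Gamma$ is \emph{thin} if it contains no conjugate of a finite index subgroup of $G$.
\end{defn}

Suppose a geodesic segment stays within distance $K$ of a leaf. By $\mathrm{CAT}(-1)$ comparison, it stays within distance 1 of that leaf once we remove from its ends two pieces whose length depends only on $K$. Moreover, one side of a geodesic triangle splits into two segments that lie uniformly close to the other two sides. Hence there is a constant $\kappa$ such that
\begin{equation}\label{concat}
|c\,c'|\le |c|+|c'|+\kappa
\end{equation}
for every concatenation of paths.

The next lemma is the main tool. It is a uniform version of the observation of Scott and Swarup \cite{SS} that a finitely generated subgroup of infinite index in $G$ carries no leaf of $\lambda$, and its last step is their argument. The reduction to finitely many subgroups is in the spirit of Souto's carrier graph arguments \cite{Souto}.

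\begin{lem}\label{thin}
For all $r$ and $\ell$ there is an $\ell'$ with the following property. Let $y\in Y$, and let $A\le\pi_1(Y,y)$ be a thin subgroup generated by at most $r$ elements $\gamma$ with $|\gamma|\le\ell$. Then $|\gamma|\le\ell'$ for every $\gamma\in A$.
\end{lem}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $r$ and $\ell$. By \eqref{concat} we may assume $y=o$. Fix a lift $\tilde o$. Let $\sigma$ be a subsegment of $[\tilde o,\gamma\tilde o]$, with $\gamma\in A$, that stays within distance 1 of a leaf in a plane $\Pi$. We must bound the length of $\sigma$. After removing length 1 from each end, we may assume $\sigma\subset\Pi$.

Let $Q$ be the stabilizer of $\Pi$ in $A$, and let $X$ be the image of $A\tilde o$ under nearest point projection to $\Pi$. Then $X$ is a $Q$-invariant set of lifts of $o$. If two points of $\widetilde Y$ have different projections, the geodesic between them meets $\Pi$ in the segment between the projections. So $\sigma$ lies in a segment with endpoints in $X$. Writing elements of $A$ as words in the generators, we also see that
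\begin{itemize}
\item[$(*)$] any two points of $X$ are joined by a chain in $X$ whose consecutive points $x,x'$ satisfy $|[x,x']|\le\ell$.
\end{itemize}

\smallskip
\noindent\textit{Step 1.}\ \ 
We bound the rank of $Q$ and the size of $X/Q$. The cover $\widetilde Y/A$ presents $A$ as a graph of groups with trivial edge groups, whose vertices are the orbits of planes. Take the smallest connected subgraph that carries $A$ and contains the base vertex. By Grushko's theorem, its first Betti number plus the sum of the ranks of its vertex groups is at most $r$. Each vertex of valence one, except possibly the base vertex, has a nontrivial group. It follows that every vertex has valence at most $2r+1$.

If $\Pi/Q$ is not a vertex of this subgraph, then $Q$ is trivial and $X$ is one point. Otherwise each point of $X/Q$ is the base point or an end of an edge of the subgraph. In either case $Q$ has rank at most $r$, and $X/Q$ has at most $2r+2$ points.

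\smallskip
\noindent\textit{Step 2.}\ \ 
Let $Z\subset\Pi$ be the closed convex hull of $X$. Finitely generated subgroups of $G$ are convex cocompact, so $Z/Q$ is compact. If it has interior, it is a surface with $\chi\ge1-r$ whose boundary is geodesic except for at most $2r+2$ convex corners. By the Gauss--Bonnet theorem its area is bounded.

Fix $\epsilon>0$ smaller than the injectivity radius of $\Sigma$, and smaller than the inradius of the hyperbolic right triangle with both legs of length 1. Call a point of $\Pi$ \emph{marked} if it lies in $X$ or is the center of a disk of radius $\epsilon$ contained in $Z$. By the area bound, a $2\epsilon$-separated set of marked points in $\Pi/Q$ has bounded size. So there is a set $X'\subset\Pi$, consisting of a bounded number of $Q$-orbits of lifts of $o$, such that every marked point lies within $2\epsilon+\operatorname{diam}\Sigma$ of $X'$.

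\smallskip
\noindent\textit{Step 3.}\ \ 
We claim that there is a bounded number $L\ge2$ such that each subsegment $\sigma_0\subset\sigma$ of length $L$ passes within distance 1 of a marked point. Project $X$ orthogonally to the line containing $\sigma$.

Suppose that some $x\in X$ projects to a point $z\in\sigma_0$. If $d(x,z)\le1$ we are done. Otherwise $Z$ contains a right triangle with its right angle at $z$ and with legs of length 1, and the incenter of this triangle is marked.

Suppose instead that no point of $X$ projects into $\sigma_0$. There are points of $X$ on the line on both sides of $\sigma_0$. By $(*)$, there are $x,x'\in X$ with $|[x,x']|\le\ell$ that project to opposite sides of $\sigma_0$. The segment $[x,x']$ then passes within a universal distance of both ends of $\sigma_0$. Since $\sigma_0$ stays near a leaf, $|[x,x']|$ is at least $L$ minus a universal constant. This is impossible if $L$ is large in terms of $\ell$, which proves the claim.

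\smallskip
\noindent\textit{Step 4.}\ \ 
We may assume $\sigma$ has length at least $L$. By Steps 2 and 3, $\sigma$ lies in a bounded neighborhood of a sequence $x_0,\dots,x_N$ in $X'$ whose consecutive distances are bounded. Translate by an element of $\Gamma$ so that $x_0=\tilde o$. This replaces $Q$ by a subgroup of $G$, which has infinite index because $A$ is thin.

Write $x_m=\gamma_m\tilde o$ with $\gamma_m\in G$. The elements $e_m=\gamma_m^{-1}\gamma_{m+1}$ lie in a finite set that depends only on $r$ and $\ell$, and the cosets $Q\gamma_m$ take a bounded number of values. Form the graph whose vertices are these cosets, with one edge labeled $e_m$ for each distinct triple $(Q\gamma_m,e_m,Q\gamma_{m+1})$. Only finitely many based, labeled graphs can arise.

The labels of the loops at the vertex $Q$ form a finitely generated subgroup $Q_0\le Q$, and each $\gamma_m$ is an element of $Q_0$ times a product of boundedly many labels and their inverses. Thus $\sigma$ lies in a bounded neighborhood of $Q_0\tilde o$. Here $Q_0$ belongs to a finite list of finitely generated, infinite index subgroups of $G$, and the list depends only on $r$ and $\ell$.

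\smallskip
\noindent\textit{Step 5.}\ \ 
Suppose the length of $\sigma$ is not bounded. Then, for some $Q_0$ in the list, a fixed neighborhood of $Q_0\tilde o$ contains arbitrarily long segments of leaves. Translating by $Q_0$ and taking a limit, we find an entire leaf at bounded distance from $Q_0\tilde o$. This leaf projects into the convex core of $\Pi/Q_0$, which is either a closed geodesic or a compact surface with nonempty geodesic boundary.

By Scott's theorem \cite{Scott}, any compact subset of $\Pi/Q_0$ embeds in some intermediate finite cover $\Sigma'$ of $\Sigma$. Applying this to the core, we find a leaf of the lift of $\lambda$ to $\Sigma'$ and a closed geodesic that do not cross. But a power of $\phi$ lifts to a pseudo-Anosov map of $\Sigma'$, and each leaf of its repelling lamination crosses every closed geodesic. This contradiction completes the proof.
\end{proof}

Let $V_n$ be the handlebody with boundary $\Sigma$ in which the curves $\mu_n$ bound disks, and put $Y_n=V_n\cup_\Sigma Y$. The next lemma is related to the injectivity results of Namazi and Souto \cite{NS}.

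\begin{lem}\label{kernel}
For every $\ell$ there is an $n(\ell)$ with the following property. If $n\ge n(\ell)$, and $c$ is a loop in $Y$ with $|c|\le\ell$ that is null-homotopic in $Y_n$, then $c$ is null-homotopic in $Y$.
\end{lem}

\begin{proof}
By \eqref{concat} we may assume that $c$ is based at $o$. Let $K_n$ be the kernel of $G\to\pi_1(V_n)$. If a nontrivial element of $G*F_g$ dies in $\pi_1(V_n)*F_g$, then one of the syllables of its normal form is a nontrivial element of $K_n$. The geodesic for that syllable is a subsegment of the geodesic for the element. So if the lemma fails, then for infinitely many $n$ there is a nontrivial $\gamma_n\in K_n$, with $|\gamma_n|$ bounded independently of $n$. Cyclic groups are thin, so Lemma \ref{thin} bounds $|\gamma_n^m|$ independently of $n$ and $m$.

We claim that, along a subsequence, translates of the axes of the $\gamma_n$ converge to a limit of lifts of curves of $\mu_n$. This is clear if infinitely many of the axes are such lifts, so assume that none is. In the cover of $\Sigma$ corresponding to $K_n$, the pairs of pants of $\mu_n$ lift homeomorphically, and their dual graph is a tree. The closed geodesic of $\gamma_n$ lifts to a closed geodesic in this cover. So it either stays in the interior of one pair of pants, or contains an arc that enters and leaves a pair of pants through the same boundary circle $C$.

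In the second case the arc crosses the seam opposite $C$, since the complement of that seam retracts to $C$. In the first case the geodesic crosses every seam, for the same reason. By Lemma \ref{seams} the length of the seam tends to zero. By the collar lemma, applied in the double of the pair of pants, its distance from the opposite circle tends to infinity.

In both cases, therefore, the axis contains a segment of length tending to infinity that misses the lifts of $\mu_n$, and whose midpoint is at distance tending to zero from one of these lifts. Translate the midpoints into a compact set and pass to a subsequence. The axes and the nearby lifts converge to two geodesics that meet but do not cross. They coincide, and the claim follows.

The limit does not cross the lift of $\lambda$, so it is a leaf or a diagonal of a complementary ideal polygon. In either case it contains a ray within distance $1/2$ of a leaf. So the axes of the $\gamma_n$ contain arbitrarily long segments within distance $2/3$ of a leaf. For fixed $n$, the segments $[\gamma_n^{-m}\tilde o,\gamma_n^{m}\tilde o]$ converge to the axis as $m\to\infty$. Hence $|\gamma_n^{2m}|$ is unbounded, a contradiction.
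\end{proof}

\section{Trisections of $S^3$}

We keep the notation of Section 5. The argument applies to any full splitting, and we specialize to $S^3$ at the end. Let $T=(V,H_2,H_3)$ be a trisection with $H_2\cup H_3=W$, and put
\[
T_n=(V,\ \phi^n(H_2),\ \phi^n(H_3)).
\]
In this section $S_{12}$ and $S_{13}$ denote the surfaces of the fixed trisection $T$, and constants may depend on $T$. Consider a sequence of stabilizations starting at some $T_n$, and let $m_i$ be the number of $i$-stabilizations in it. Call the sequence \emph{short} if
\[
m_1<g,\qquad m_2<b_1(S_{13}),\qquad m_3<b_1(S_{12}).
\]
By \eqref{betti}, a short sequence has fewer than $3g$ moves.

\begin{prop}\label{lower}
There are $n$ and $n^*$ such that no trisection can be reached, up to isotopy, both by a short sequence from $T_n$ and by a short sequence from $T_{n^*}$.
\end{prop}

To prove this we keep track of the first handlebody only. For a trisection $U$, let $H$ be its first handlebody, and write $\del H=R_2\cup R_3$, where $R_j$ is the part that meets the $j$th handlebody.

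A 2- or 3-stabilization changes $H$ only by an isotopy. A 2-stabilization transfers a band from $R_3$ to $R_2$, and a 3-stabilization transfers one from $R_2$ to $R_3$. A 1-stabilization attaches a 1-handle to $H$ at two points of the link $B$. The boundary of its cocore disk consists of one arc in each $R_j$.

\begin{defn}
An \emph{$(n,\ell)$-model} of $U$ is a continuous map $u\colon\del H\to Y$ with the following properties.
\begin{enumerate}
\item[(M1)] A loop in $\del H$ is null-homotopic in $H$ if and only if its image is null-homotopic in $Y_n$.
\item[(M2)] The class $u_*[\del H]$ is nonzero in $H_2(Y;\Q)$.
\item[(M3)] Every path $c$ contained in $R_2$ or in $R_3$ satisfies $|u\circ c|\le\ell$.
\end{enumerate}
We say that a map $u\colon\del H\to Y$ is \emph{thin on $U$} if both groups $u_*\pi_1(R_j)$ are thin.
\end{defn}

Suppose $U'$ is a 1-stabilization of $U$, and that the image of $u$ misses one of the $g$ circles of $Y$, apart from the point $o$. Collapsing the new handle to its core $e$ gives a homotopy equivalence $H'\to H\cup e$ that carries $R'_j$ onto $R_j\cup e$. Extend $u$ over $e$ by a path that takes a shortest route to $o$, runs once around the unused circle, and takes a shortest route to its endpoint. We call the resulting map $u'\colon\del H'\to\del H\cup e\to Y$ the \emph{extension} of $u$.

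\begin{lem}\label{moves}
For every $\ell$ there is an $\ell'\ge\ell$ with the following property. Let $U$ and $U'$ be trisections whose first handlebodies have genus less than $2g$, and let $u$ be an $(n,\ell)$-model of $U$.
\begin{enumerate}
\item[(i)] Suppose $U'$ is obtained from $U$ by a 2- or 3-stabilization, or by the inverse of one. If $u$ is thin on $U'$, then it is an $(n,\ell')$-model of $U'$.
\item[(ii)] Suppose $U'$ is a 1-stabilization of $U$. If the extension $u'$ is defined and is thin on $U'$, then it is an $(n,\ell')$-model of $U'$.
\item[(iii)] Suppose $U$ is a 1-stabilization of $U'$. If $n\ge n(2\ell+\kappa)$, then $U'$ has an $(n,\ell')$-model.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Properties (M1) and (M2) are unaffected. One of the two surfaces shrinks, and (M3) persists for it. The other is $R_j$ together with a band taken from the complementary surface. Its fundamental group is generated by at most $4g$ loops, each a concatenation of at most three paths to which (M3) applies. Each of its points is joined to the base point by a concatenation of at most two such paths. Now (M3) follows from \eqref{concat} and Lemma \ref{thin}.

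(ii) By (M1) and asphericity, $u$ extends to a $\pi_1$-injective map from $H$ to $Y_n$ that avoids the unused circle. The new free generator of $\pi_1(H\cup e)$ runs once around that circle. So the map on $H\cup e$ is also $\pi_1$-injective, which gives (M1). The class in (M2) is unchanged. The image of $e$ has length at most $2\operatorname{diam}Y+2$, so (M3) follows as in (i), applied to $R_j\cup e$.

(iii) Let $D\subset H$ be the cocore of the handle. By (M3) and \eqref{concat}, $|u(\del D)|\le2\ell+\kappa$. By (M1) and Lemma \ref{kernel}, this loop is null-homotopic in $Y$. Lift it to $\widetilde Y$ and extend over $D$ by coning geodesically from one of its points. Each point of $D$ is then joined to the cone point by a path whose image is a subsegment of a geodesic homotopic to a subarc of $u(\del D)$. So the images of all paths in $D$ have $|\cdot|$ bounded in terms of $\ell$.

The handlebody $H'$ is $H$ cut along $D$. Define $u'$ on $\del H'$ by using $u$, and the above extension on both copies of $D$. The two copies cancel in homology, which gives (M2). Any loop in $\del H'$ can be pushed off these disks, and $\pi_1(H')$ injects into $\pi_1(H)$, which gives (M1). Finally, $R'_j$ is obtained by cutting $R_j$ along an arc and attaching two half disks. So a path in $R'_j$ is homotopic, relative to its endpoints, to a concatenation of a path in a copy of $D$, a path in $R_j$, and another path in a copy of $D$. This gives (M3).
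\end{proof}

The plan is to carry a model of $T_n$ up one short sequence and down the other. On the way up, thinness comes from a count of dimensions. On the way down it comes from a second model, carried up from $T_{n^*}$.

\begin{proof}[Proof of Proposition \ref{lower}]\ 

\smallskip
\noindent\textit{Step 1.}\ \ 
We claim that there is a constant $\ell_1$ such that, for every $n$, every trisection in a short sequence from $T_n$ has an $(n,\ell_1)$-model $u$ with
\begin{equation}\label{smallkernel}
\dim\ker\big(u_*\colon H_1(\del H;\Q)\to H_1(Y;\Q)\big)<g .
\end{equation}

For $T_n$ itself take $u=\phi^{-n}\colon\del V\to\Sigma\subset Y$. This extends to a homeomorphism $V\to V_n$, so it satisfies (M1) and (M2). It carries $R_2$ and $R_3$ onto the fixed surfaces $S_{12}$ and $S_{13}$. Along the sequence, keep $u$ at each 2- or 3-stabilization, and replace it by its extension at each 1-stabilization. There are enough circles because $m_1<g$. After $m$ extensions, $H_1(\del H;\Q)$ has dimension $2g+2m$ and its image has dimension $2g+m$. This gives \eqref{smallkernel}.

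To see that all these maps are thin, consider
\[
d_j=\dim\big(u_*H_1(R_j;\Q)\cap H_1(\Sigma;\Q)\big),\qquad j=2,3,
\]
where the intersection is taken in $H_1(Y;\Q)$. At the start, $d_j\le b_1(S_{1j})$. A 2-stabilization raises $d_2$ by at most one and does not raise $d_3$, and similarly for a 3-stabilization. A 1-stabilization changes neither, since the one new generator of $H_1(R_j;\Q)$ is the only generator that runs around the new circle. By shortness and \eqref{betti}, at every stage
\[
d_2\le b_1(S_{12})+m_2<2g,\qquad d_3\le b_1(S_{13})+m_3<2g .
\]
A subgroup that is not thin spans a subspace of $H_1(Y;\Q)$ containing all of $H_1(\Sigma;\Q)$. So each of our maps is thin.

Lemma \ref{thin} and \eqref{concat}, applied to the fixed compact surfaces $S_{12}$ and $S_{13}$, give (M3) for $T_n$ with a constant independent of $n$. Fewer than $3g$ applications of Lemma \ref{moves}(i) and (ii) now prove the claim.

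\smallskip
\noindent\textit{Step 2.}\ \ 
Fix $n^*=n(\ell_1)$. Let $U$ be any trisection in a short sequence from $T_{n^*}$. We claim that every map $u\colon\del H\to Y$ satisfying (M1), for any value of $n$, is thin on $U$.

Suppose that $u_*\pi_1(R_j)$ contains a conjugate of a finite index subgroup of $G$. Take $g$ meridians of $V_n$ that are independent in $H_1(\Sigma;\Q)$. Nonzero powers of them are freely homotopic to the images of loops $c_1,\dots,c_g$ in $R_j$. These loops are independent in $H_1(\del H;\Q)$ because their images are independent. By (M1) they are null-homotopic in $H$.

Now let $u^*$ be the $(n^*,\ell_1)$-model of $U$ from Step 1. By (M1) and (M3), each loop $u^*\circ c_m$ is null-homotopic in $Y_{n^*}$ and has $|u^*\circ c_m|\le\ell_1$. By Lemma \ref{kernel} it is null-homotopic in $Y$. So $u^*$ kills $g$ independent homology classes, contrary to \eqref{smallkernel}.

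\smallskip
\noindent\textit{Step 3.}\ \ 
Let $n$ be large, and suppose that short sequences from $T_n$ and from $T_{n^*}$ end at the same trisection. By Step 1, applied to the first sequence, this trisection has an $(n,\ell_1)$-model. Follow the second sequence backwards. To undo a 2- or 3-stabilization use Lemma \ref{moves}(i), whose hypothesis holds by Step 2. To undo a 1-stabilization use Lemma \ref{moves}(iii).

There are fewer than $3g$ moves. So there are constants $\ell_2$ and $n_2$, independent of $n$ and of the two sequences, such that for $n\ge n_2$ we arrive at an $(n,\ell_2)$-model $u\colon\del V\to Y$ of $T_{n^*}$.

\smallskip
\noindent\textit{Step 4.}\ \ 
Fix a complete system of meridian disks for $V$. The boundary of each is a concatenation of at most $q$ paths, each lying in one of the surfaces $R_2$, $R_3$ of $T_{n^*}$. The number $q$ does not depend on $n$. By (M3) and \eqref{concat}, the image under $u$ of each boundary has $|\cdot|\le q(\ell_2+\kappa)$, and by (M1) it is null-homotopic in $Y_n$.

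Take $n$ at least as large as $n_2$ and $n(q(\ell_2+\kappa))$. By Lemma \ref{kernel} these images are null-homotopic in $Y$. As $Y$ is aspherical, $u$ extends to a map $V\to Y$. This contradicts (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take a full splitting of $S^3$ of genus $g=s$, as in Example \ref{fullex}. Let $T$ be the trisection of type $(g,g-p,p)$ from Example \ref{diskex}, and choose $n$ and $n^*$ by Proposition \ref{lower}. Both $T_n$ and $T_{n^*}$ have this type and have Heegaard splitting $(V,W)$, so $s(T_n,T_{n^*})=g$.

A common stabilization of genus less than $g+p$ would be reached from each of them by a sequence with
\[
m_1<p<g,\qquad m_2<2p=b_1(S_{13}),\qquad m_3<g\le 2(g-p)=b_1(S_{12}).
\]
Both sequences would be short, which is impossible. So $t(T_n,T_{n^*})\ge g+p$, and part (a) gives equality.
\end{proof}

The same proof applies to the full splittings of an arbitrary $M$ in Example \ref{fullex}.

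\begin{proof}[Proof of Corollary \ref{threehalves}]
Exchanging the labels 2 and 3 in both trisections changes neither $s$ nor $t$, so we may assume $h_3\le h_2$. Then $2h_3\le s$, and hence $\max(h_3,1)\le\lfloor s/2\rfloor$. The inequalities follow from Theorem \ref{main}(a). The upper bound is attained in Theorem \ref{main}(b) with $p=\lfloor s/2\rfloor$. The lower bound is attained when $T=T^*$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
The splittings $\Sigma(T)$ and $\Sigma(T^*)$ have genera $g,g^*\le2h$, and Theorem \ref{main}(a) gives $t\le s+h$. Johnson \cite{Johnson} shows that Heegaard splittings of genera $g$ and $g^*$ have a common stabilization of genus at most $\frac32g+2g^*-1$, with the order of the handlebodies respected. So $s\le7h-1$ and $t\le 8h-1$. Heegaard splittings of $S^3$ are determined by their genus \cite{Waldhausen}, so there $s\le2h$ and $t\le3h$.

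For the last statement, take a full splitting of $S^3$ of genus $h$, and let $T=T(\Sigma,P)$ with $b_1(P)=h$ and $H_1=V$. Each $T_n$ is balanced of genus $h$, and $b_1(S_{12})=b_1(S_{13})=h$. Any sequence of stabilizations from $T_n$ that ends in genus less than $2h$ is therefore short, and Proposition \ref{lower} applies.
\end{proof}

\begin{rem}
The trisections in Theorem \ref{main}(b) are unbalanced. For balanced trisections of $S^3$ of genus $h\ge2$, we have shown only that the largest value of $t$ lies between $2h$ and $3h$. We also do not know whether the upper bound in Theorem \ref{main}(a) is attained when $\max(p,p^*)>s/2$. After relabeling, and for $s\ge2$, this range arises only for trisections of different types.
\end{rem}

\end{document}
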